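\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\e{\varepsilon}
\def\T{\mathbb T}
\def\DD{\mathbb D}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\s{\mathfrak s}
\def\V{\mathcal V}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\en{\mathsf e}
\def\bD{\overline D}
\def\bP{\overline P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Vortices for the full Gudnason model]{The asymptotic behavior and existence of Yang--Mills--Chern--Simons vortices for the full Gudnason model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-dual vortex equations of Yang--Mills--Chern--Simons--Higgs theory for a general compact gauge group, without any ansatz on the fields. The gauge coupling may be finite or infinite, and the Chern--Simons levels may have different signs. On a torus, we show that solutions of bounded energy select a vacuum phase as the Higgs coupling grows. In every regular phase we prove a uniform $L^1$ bound for the curvature and convergence away from finitely many points. The limit is a holomorphic curve coupled to a non-Abelian Liouville system. This classifies the asymptotic behavior of all solutions with given stable vortex data in the Gudnason models for $SU(N)$, $SO(N)$ and $USp(N)$. We also prove that all stable vortex data are realized by a topological solution, on a torus for large coupling and in the plane for every coupling.
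\end{abstract}

\keywords{blow up analysis; non-Abelian vortices; doubly periodic solution; moment map; Leray--Schauder degree}
\maketitle

\section{Introduction}

Chern--Simons vortices carry both magnetic flux and electric charge. They occur in models of anyonic superconductivity and in supersymmetric gauge theory. Their analysis on a flat torus $\T$ began with the Abelian model \cite{CY,T}. It was extended to the Maxwell--Chern--Simons model in \cite{RT}, and to systems coupled by a Cartan matrix in \cite{NT,HLY,HT}.

The Gudnason model \cite{G1,G2} is a Yang--Mills--Chern--Simons--Higgs theory with gauge group $U(1)\times G'$. Its mathematical study has rested on two reductions: the gauge couplings are sent to infinity, and all fields are taken to be diagonal. With two components this leaves
\begin{equation}\label{red}
\Delta u_i=\sum_{j,l=1}^2K_{ij}e^{u_j}K_{jl}(e^{u_l}-1)+4\pi\sum_{p}n_{i,p}\delta_p,
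\qquad K=\begin{pmatrix}\alpha+\beta&\alpha-\beta\\ \alpha-\beta&\alpha+\beta\end{pmatrix}.
\end{equation}
Han, Lin, Tarantello and Yang \cite{HLTY} solved the reduced system in the plane for any number of components, and on $\T$ for two components. Lee \cite{Lee} took up the classification of all solutions by their behavior as $\alpha+\beta\to\infty$, and obtained alternatives of Brezis--Merle type \cite{BM} for \eqref{red} when $0<\beta^2-\alpha^2\le C$. This weak coupling condition is used there to bound the nonlinear terms in $L^1$. The Abelian case is due to Choe and Kim \cite{CK}; see \cite{AKL} for the Abelian model with a small Maxwell term.

Neither reduction is part of the physical problem. The diagonal ansatz freezes the orientational degrees of freedom which make a vortex non-Abelian. Physicists describe the unreduced vortices by holomorphic data, the moduli matrices, and this description presupposes that the equations can be solved for all such data; see \cite{CT,G1,GE}. Our goal is to settle the classification and the existence problems with both reductions removed.

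Let $G$ be a compact connected Lie group with a unitary representation $V$. Put $\p=i\,\mathrm{Lie}(G)$ and $\g=\p\oplus i\p$. We fix an invariant inner product on $\p$, a central element $\zeta\in\p$, and an equivariant symmetric operator $k$ on $\p$. They encode the ratios of the gauge couplings, the Fayet--Iliopoulos parameter and the Chern--Simons levels. For $\phi\in V$ define $\mu(\phi)\in\p$, an operator $Q_\phi$ on $\p$, and a subspace $\s_\phi$ by
\[
\langle\mu(\phi),\xi\rangle=\langle\xi\phi,\phi\rangle,\qquad
\langle Q_\phi\xi,\xi'\rangle=2\,\mathrm{Re}\langle\xi\phi,\xi'\phi\rangle,\qquad
\s_\phi=\{\xi\in\p:\xi\phi=0\}.
\]
We always assume:
\begin{description}
\item[(H1)] a central circle of $G$ acts on $V$ with positive weights;
\item[(H2)] the form $\langle k\,\cdot,\cdot\rangle$ is nondegenerate on $\s_\phi$ for every $\phi\in V$.
\end{description}
There are finitely many $\s_\phi$ up to conjugacy. So (H2) holds for every definite $k$, and for generic $k$ of any signature. It implies that $k$ is invertible.

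The \emph{Gudnason models} (with massless flavors) are the cases
\[
G=U(1)\cdot G'\subset U(N),\qquad G'=SU(N),\ SO(N)\ \text{or}\ USp(N),\qquad V=\mathrm{Hom}(\C^F,\C^N).
\]
Here $\zeta$ is a positive multiple of the identity. On each of the two factors, $k$ is a scalar and the inner product is a multiple of the trace form.

The unknowns are a connection $A$ on a principal $G$-bundle over $\T$, and smooth sections $\phi,\sigma$ of the associated bundles with fibres $V,\p$. Write $D_1,D_2$ for the covariant derivatives, $\bD=D_1+iD_2$, $\Delta=D_1^2+D_2^2$, and $B=i[D_1,D_2]$ for the magnetic field. The self-dual equations and the Gauss law are
\begin{equation}\label{main}
\left\{\begin{array}{l}
\bD\phi=0,\\[2pt]
\gamma\e^2B=\zeta-\mu(\phi)-k\sigma,\\[2pt]
\gamma\e^2\Delta\sigma=Q_\phi\sigma-\e^2kB .
\end{array}\right.
\end{equation}
Here $\e>0$, and $\gamma\in[0,1]$ is the inverse square of the gauge coupling. A larger $\gamma$ is reduced to $\gamma=1$ by rescaling $\e,k,\sigma$. The system \eqref{red} is the case $\gamma=0$, $G=U(1)^2$, $V=\C^2$, $\zeta=(1,1)$, with $u_i=\ln|\phi_i|^2$ and $K=2(\e k)^{-1}$.

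The first equation gives $\Delta\phi=-B\phi$. Together with the other two, this shows that the energy density satisfies
\begin{equation}\label{energy}
\en:=|D\phi|^2+\frac2{\e^2}|\sigma\phi|^2+\gamma\e^2|B|^2+\gamma|D\sigma|^2
=\langle B,\zeta\rangle+\frac12\Delta\big(|\phi|^2+\gamma|\sigma|^2\big).
\end{equation}
Hence the energy $\E=\int_\T\langle B,\zeta\rangle$ depends only on the bundle. In the Gudnason models it is proportional to the vortex number.

To state our results we need three notions.

A \emph{vacuum} is a point $(\phi,\sigma)\in V\times\p$ with $\sigma\phi=0$ and $\mu(\phi)+k\sigma=\zeta$. The set $\V$ of vacua splits into finitely many \emph{phases} $\V_0,\V_1,\dots$, according to the conjugacy class of $\sigma$ (Lemma \ref{vac}). The Higgs phase $\V_0$ is the one with $\sigma=0$.

A vacuum is \emph{regular} if $\s_\phi$ annihilates $\ker\sigma\subset V$ and $\dim\g\phi$ is constant on the nearby vacua. A phase is regular if all its points are.

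A vector $v\in V$ is \emph{stable} if $\langle\zeta,\xi\rangle<0$ for every $\xi\in\p\setminus\{0\}$ such that $e^{t\xi}v$ stays bounded as $t\to+\infty$. It is \emph{semistable} if the same holds with $\le$. A pair $(A_0,\phi_0)$ with $\bD_0\phi_0=0$ is a \emph{stable pair} if $\phi_0$ is stable at some point. It is then stable outside a finite set $Z$, the set of vortex points. The \emph{class} of the pair consists, up to gauge transformations, of
\[
(A_s,\,e^s\phi_0),\qquad \bD_s=e^s\circ\bD_0\circ e^{-s},
\]
where $s$ is a section with values in $\p$. Prescribing the class is the non-Abelian form of prescribing the vortex points. In the Gudnason models every matrix of rank $N$ is stable, and for $G'=SU(N)$ no other matrix is semistable.

\begin{theorem}\label{A}
Let $(A_n,\phi_n,\sigma_n)$ solve \eqref{main} with $\e_n\to0$, $\gamma_n\to\gamma$ in $[0,1]$, and bounded energy. Along a subsequence the following statements hold.

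(i) The fields $\phi_n,\sigma_n$ are uniformly bounded. There is a phase $\V_l$ such that $\dist((\phi_n,\sigma_n),\V_l)\to0$ in $L^p(\T)$ for all $p<\infty$.

(ii) Suppose that $\V_l$ is regular. Then $\sup_n\|B_n\|_{L^1(\T)}<\infty$. There is a finite, possibly empty, set $\mathfrak B$ such that on $\T\setminus\mathfrak B$, after gauge transformations,
\begin{equation}\label{conv}
A_n\rightharpoonup A\ \text{in }W^{1,4}_{\rm loc},\qquad
(\phi_n,\sigma_n)\to(\phi,\sigma)\ \text{in }C^1_{\rm loc},\qquad
\e_n^{-1}\sigma_n\phi_n\to\sigma\chi\ \text{in }C^0_{\rm loc}.
\end{equation}
With $T=\g\phi+\ker\sigma$, the limit satisfies
\begin{equation}\label{limit}
\left\{\begin{array}{l}
(\phi,\sigma)\in\V_l,\qquad \bD\phi=0,\qquad \chi\perp T,\qquad \bD\chi\in T,\\[2pt]
\big\langle kB+\gamma(\Delta\sigma-[\sigma,B]),\,\xi\big\rangle=2\langle\sigma\chi,\xi\chi\rangle
\quad\text{for all }\xi\in\g\text{ with }\xi\phi=0 .
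\end{array}\right.
\end{equation}
Moreover, as measures,
\[
\en_n\rightharpoonup|D\phi|^2+2|\sigma\chi|^2+\gamma|D\sigma|^2+\sum_{q\in\mathfrak B}\alpha_q\delta_q,\qquad\alpha_q\ge\hbar,
\]
where $\hbar>0$ depends only on the model and on the energy bound.

(iii) Suppose that $l=0$ and that the solutions lie in the class of one stable pair, with $\phi_n=e^{s_n}\phi_0$. Then, whether or not $\V_0$ is regular, \eqref{conv} holds on $\T\setminus Z$ with $\sigma=0$. On that set $s_n$ converges locally uniformly to the unique $s_\infty$ with $\mu(e^{s_\infty}\phi_0)=\zeta$.
\end{theorem}

In the Gudnason models every phase other than $\V_0$ is regular, and for $SU(N)$ so is $\V_0$ (Lemma \ref{gud}). This gives the following list.

\begin{corollary}\label{B}
In a Gudnason model, consider solutions in the class of a fixed stable pair, with $\e_n\to0$ and arbitrary $\gamma_n\in[0,1]$. Along a subsequence, and after gauge transformations, one of the following occurs.
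\begin{description}
\item[(g1)] $\mu(\phi_n)\to\zeta$ and $\sigma_n\to0$ locally uniformly on $\T\setminus Z$.
\item[(g2)] Outside a finite set, $(A_n,\phi_n/\e_n)$ converges to a solution of the non-Abelian Liouville system $\bD\chi=0$, $kB=2t\mu(\chi)$, where $k^{-1}\zeta=t\,\mathrm{Id}$.
\item[(g3)] Outside a finite set, $\phi_n\phi_n^*$ converges to a positive constant times a projection of rank $r$, with $0<r<N$. The kernel of the limit $\phi$ is a holomorphic map into the Grassmannian of $(F-r)$-planes in $\C^F$, and \eqref{conv}, \eqref{limit} hold.
\end{description}
\end{corollary}

Fix a small $\eta>0$, as specified after Lemma \ref{stab}. We call a solution \emph{topological} if $|\mu(\phi)-\zeta|<\eta$ on more than half of $\T$. For $\e\to0$ these are the solutions that select $\V_0$.

\begin{theorem}\label{C}
There is $c_0>0$, depending only on the model and on $\T$, with the following properties.

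(i) If $\e(1+|\E|)\le c_0$ and $\gamma\in[0,1]$, the class of every stable pair of energy $\E$ contains a topological solution of \eqref{main}. Conversely, the Higgs field of a topological solution is semistable at some point.

(ii) If $Z=\emptyset$, the topological solution in the class is unique up to gauge, for all $\gamma\in[0,1]$ and all $\e$ below a threshold depending on the pair.
\end{theorem}

\begin{theorem}\label{D}
Let $\phi_0:\C\to V$ be a polynomial map which is stable at some point, and let $A_0$ be the trivial connection. For all $\e>0$ and $\gamma\in[0,1]$, the class of $(A_0,\phi_0)$ contains a solution of \eqref{main} on $\mathbb R^2$ of finite energy, with $\mu(\phi)\to\zeta$ and $\sigma\to0$ at infinity.
\end{theorem}

Thus every moduli matrix of generic rank $N$ is realized at finite gauge coupling, as the description in \cite{CT,GE} requires. Applied to a maximal torus acting on diagonal matrices, Theorem \ref{C} also gives doubly periodic solutions of the system of \cite{HLTY} with any number of components.

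We make no claim of uniqueness when $Z\neq\emptyset$. Nor do we claim that blow up forces $\chi=0$, as it does for the first component in \cite{Lee}. Theorem \ref{A}(ii) allows vortex points to collide, and then this fails already for the Liouville equation \cite{LLY}.

The main difficulty is the $L^1$ bound. The magnetic field is a matrix without a sign, and the energy controls it only in $L^2$, with the weight $\e^2$. We find a closed linear system for $B$ and two auxiliary fields whose sources are quadratic. A Liouville theorem for this system, valid for levels of any signature, bounds $|B|$ pointwise by an average of $\en$ at scale $\e$.

Several tools are borrowed. For $k=0$, existence is the Hitchin--Kobayashi correspondence of \cite{Ba,Mu}, and the limit $\e\to0$ was studied in \cite{GS}; only the Higgs phase is present there. For positive $k$ the phases are Kirwan's critical sets \cite{Ki} of the squared moment map. The Abelian form of the system in (g2) is due to Jackiw and Pi \cite{JP}. Our first homotopy follows \cite{UY}. Lemma \ref{gap} is an argument of Modica--Mortola type, as used for the Abelian energy in \cite{KS}.

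Section 2 collects algebraic facts and basic estimates. Section 3 proves Theorem \ref{A} and Corollary \ref{B}. Section 4 proves Theorems \ref{C} and \ref{D}.

\section{Preliminaries}

We extend the inner product to a Hermitian product on $\g$, linear in the first argument, and extend $k$ and $Q=Q_\phi$ complex linearly. Let $\xi\mapsto\xi^*$ be the conjugation fixing $\p$. Put
\[
L_\phi:\g\to V,\quad L_\phi\xi=\xi\phi,\qquad P=L_\phi^*L_\phi,\qquad \bP\xi=(P\xi^*)^* .
\]
Then $\langle P\xi,\xi\rangle=|\xi\phi|^2$ and $\langle\bP\xi,\xi\rangle=|\xi^*\phi|^2$, and the difference is $\langle[\xi^*,\xi],\mu(\phi)\rangle$. Using also the equivariance of $k$, we have
\begin{equation}\label{alg}
P+\bP=Q,\qquad P-\bP=-\ad\mu(\phi),\qquad [k\xi,\xi']=k[\xi,\xi'].
\end{equation}

\begin{lemma}\label{vac}
The set $\V$ is compact and has finitely many phases. The continuous function
$U(\phi)=\min_{\tau\in\p}\big(|\zeta-\mu(\phi)-k\tau|^2+|\tau\phi|^2\big)$
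satisfies $U(\phi)\ge c|\phi|^4-C$ with $c>0$.
\end{lemma}

\begin{proof}
We always have $\mu(\phi)\perp\s_\phi$. So at a vacuum $\sigma\in\s_\phi$ and $k\sigma-\zeta\perp\s_\phi$, and by (H2) the space $\s_\phi$ determines $\sigma$. A linear action of a compact group has finitely many orbit types, so there are finitely many phases.

Suppose that $|\phi_n|\to\infty$ and $U(\phi_n)=o(|\phi_n|^4)$, with minimizers $\tau_n$. A subsequence of $(\phi_n/|\phi_n|,\tau_n/|\phi_n|^2)$ converges to $(v,\tau)$ with $|v|=1$, $\tau v=0$ and $\mu(v)+k\tau=0$. By (H2), $\tau=0$. Then $\mu(v)=0$, contrary to (H1). This proves the lower bound, and the compactness of $\V$ follows.
\end{proof}

\begin{lemma}\label{reg}
Near a regular vacuum $(\phi_*,\sigma_*)$ the set $\V$ is a manifold, and
\begin{equation}\label{clean}
\dist((\phi,\sigma),\V)\le C\big(|\sigma\phi|+|\mu(\phi)+k\sigma-\zeta|\big).
\end{equation}
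If $\xi\in\g$ and $\xi\phi_*=0$, then $\xi$ maps $\g\phi_*+\ker\sigma_*$ into $\g\phi_*$.
\end{lemma}

\begin{proof}
Let $W=\ker\sigma_*$ and $\s=\s_{\phi_*}$, and let $\mathfrak c$ be the centralizer of $\sigma_*$ in $\p$. By equivariance $\s_v$ commutes with $\mu(v)$ for every $v$. Hence $\s\subset\mathfrak c$ and $\mu(W)\subset\mathfrak c$. Regularity gives $\mu(W)\perp\s$. Since $d\mu(\xi\phi_*)=Q\xi$ for $\xi\in\mathfrak c$, the map $\mu:W\to\mathfrak c\cap\s^\perp$ is a submersion at $\phi_*$. Let $M$ be its level set near $\phi_*$. By Lemma \ref{vac}, $\V$ is locally a bundle over the orbit of $\sigma_*$ with fibre $M$, so it is a manifold.

For \eqref{clean} it suffices to show that every solution of the linearized equations
\[
\sigma_*\phi_1+\sigma_1\phi_*=0,\qquad d\mu(\phi_1)+k\sigma_1=0
\]
is tangent to $\V$. After subtracting a vector tangent to the $G$-orbit, we have $\sigma_1\in\mathfrak c$. Then $\sigma_1\phi_*\in W$ and $\sigma_*\phi_1\perp W$, so both vanish. Thus $\sigma_1\in\s$ and $k\sigma_1=-d\mu(\phi_1)\perp\s$. By (H2), $\sigma_1=0$, and so $\phi_1$ is tangent to $M$.

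For the last claim, note that $W=T_{\phi_*}M+\mathfrak c\phi_*$ and $\xi\xi'\phi_*=[\xi,\xi']\phi_*$ for $\xi'\in\g$. Let $v(t)$ be a curve in $M$ through $\phi_*$. The rank of $L_{v(t)}$ is constant, so $\xi$ extends to a smooth curve with $\xi(t)v(t)=0$. Hence $\xi\dot v(0)=-\dot\xi(0)\phi_*\in\g\phi_*$.
\end{proof}

\begin{lemma}\label{gud}
In a Gudnason model, let $(\phi,\sigma)$ be a vacuum, and assume $\sigma\ne0$ unless $G'=SU(N)$. Then it is regular, and $\phi\phi^*$ is a multiple of a projection. The multiple and the rank are constant on the phase.
\end{lemma}

\begin{proof}
Put $\rho=\phi\phi^*$ and $E=\mathrm{im}\,\phi\subset\C^N$, so that $\sigma=0$ on $E$. For $SU(N)$ the vacuum equation gives $\sigma=t-c\rho$ with real $t$ and a fixed $c\neq0$. So $\sigma=t$ on $E^\perp$. Here $t\ne0$, since otherwise $\sigma=\rho=0$ and $\zeta=0$.

For $SO(N)$ and $USp(N)$, let $\mathcal J$ be the antiunitary map commuting with $G'$. Now $\sigma=t-c(\rho-\mathcal J\rho\mathcal J^{-1})$, whence $\sigma\mathcal J=\mathcal J(2t-\sigma)$. So $\sigma=2t$ on $\mathcal JE$, and $\sigma=t$ on $(E+\mathcal JE)^\perp$. As $\sigma\ne0$, we get $t\neq0$ and $E\perp\mathcal JE$, that is, $E$ is isotropic.

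In all cases $c\rho=t$ on $E$, and the kernel of $\sigma$ in $V$ is $\mathrm{Hom}(\C^F,E)$. This space is annihilated by $\s_\phi$. The numbers $t$ and $\dim E$ are constant on the phase. Finally $\ker L_\phi=\{\xi\in\g:\xi E=0\}$, and its dimension depends only on $\dim E$, by Witt's theorem in the isotropic case.
\end{proof}

We recall some facts on stability \cite{KN,King}. The vectors which are not stable form a finite union of sets $G\cdot V_{\xi\le0}$, where $V_{\xi\le0}$ is the sum of the nonpositive eigenspaces of $\xi$. Each $V_{\xi\le 0}$ is preserved by a parabolic subgroup, so the stable set is Zariski open and $G^\C$-invariant. If $v$ is stable, then $\s_v=0$, and there is a unique $s\in\p$ with $\mu(e^sv)=\zeta$. It depends smoothly on $v$.

A vacuum with stable $\phi$ has $\sigma=0$, and $2P=Q>0$ by \eqref{alg}. So it is regular.

\begin{lemma}\label{stab}
There is $\eta_0>0$ such that every $v$ with $|\mu(v)-\zeta|<\eta_0$ is semistable, and such that
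\[
\liminf_{n\to\infty}\Big\langle\mu(e^{s_n}v_n)-\zeta,\frac{s_n}{|s_n|}\Big\rangle\ge\eta_0
\]
whenever $v_n$ converges to a stable vector and $|s_n|\to\infty$ in $\p$.
\end{lemma}

\begin{proof}
Every $\xi$ is conjugate into a fixed maximal Abelian subspace of $\p$. In that subspace, the $\xi$ with $v\in V_{\xi\le0}$ form a closed cone determined by the weights occurring in $v$. Only finitely many cones arise. So there is $\eta_0>0$ with two properties. If $v$ is not semistable, then $\langle\zeta,\xi\rangle\ge\eta_0$ for some unit $\xi$ with $v\in V_{\xi\le0}$. If $v$ is stable, then $\langle\zeta,\xi\rangle\le-\eta_0$ for all such $\xi$. The first claim follows, because $\langle\mu(v),\xi\rangle\le0$ on $V_{\xi\le0}$.

For the second, let $v_n\to v$ and $s_n/|s_n|\to\xi$. The function $r\mapsto\langle\mu(e^{r\xi'}v'),\xi'\rangle$ is nondecreasing for all $\xi',v'$. So the lower limit is at least $\lim_{r\to\infty}\langle\mu(e^{r\xi}v)-\zeta,\xi\rangle$. This equals $-\langle\zeta,\xi\rangle$ if $v\in V_{\xi\le0}$, and $+\infty$ otherwise.
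\end{proof}

We now fix $\eta\in(0,\eta_0/2)$ so that no vacuum has $0<|\mu(\phi)-\zeta|\le2\eta$.

We use Uhlenbeck's theorems \cite{U,W} in the following form, with $2\le p<\infty$. A connection on a disc with small $\|B\|_{L^p}$ has a gauge in which $\|A\|_{W^{1,p}}\le C\|B\|_{L^p}$. On a torus with finitely many punctures, a sequence of connections with $B_n$ bounded in $L^p_{\rm loc}$ has a subsequence which converges weakly in $W^{1,p}_{\rm loc}$ after gauge transformations. In particular, if $|B|\le C$, the usual interior $L^4$ estimates hold for the covariant operators $\Delta$ and $\bD$.

\begin{lemma}\label{cx}
Let $B_s$ be the magnetic field of $A_s$, and $f=(1+|s|^2)^{1/2}$. Then
\begin{equation}\label{sub}
f\Delta f\ge\langle B_0-B_s,s\rangle,\qquad \langle B_s,\zeta\rangle=\langle B_0,\zeta\rangle-\Delta\langle s,\zeta\rangle .
\end{equation}
Bounds for $s$ in $L^\infty$ and for $B_0,B_s$ in $L^p$, with $2\le p<\infty$, give interior bounds for $s$ in $W^{2,p}$.
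\end{lemma}

\begin{proof}
This is standard; compare \cite{UY}. Put $D'=D_1-iD_2$ and $\Psi(x)=(1-e^{-2x})/(2x)>0$. From $2B=[D',\bD]$ we get
\begin{equation}\label{Bs}
e^{-\ad s}B_s=B_0-\bD_0\big(\Psi(\ad s)D_0's\big).
\end{equation}
Pairing with $\zeta$ gives the second formula. Pairing with $s$ gives
\[
\langle B_0-B_s,s\rangle=\tfrac12\Delta|s|^2-\langle\Psi(\ad s)D_0's,D_0's\rangle .
\]
The last bracket is at least $|\nabla|s||^2\ge|\nabla f|^2$, which proves the first formula.

On small discs choose gauges in which $A_0$ and $A_s$ are bounded in $W^{1,p}$. The complex gauge transformation $g$ between them is bounded, has bounded inverse, and satisfies $\bar\partial g=gA_0^{0,1}-A_s^{0,1}g$. So it is bounded in $W^{2,p}_{\rm loc}$, and $e^{2s}=g^*g$.
\end{proof}

The equations and the energy are invariant under a simultaneous dilation of the torus and of $\e$. We say that we work \emph{at unit scale} when we have dilated to $\e=1$. We then regard the fields as periodic on $\mathbb R^2$, and write $\|X\|_p=\sup_x\|X\|_{L^p(\DD_1(x))}$, where $\DD_r(x)$ denotes a disc. Until the end of Section 3, constants may depend on the model and on an upper bound for $\E$. They do not depend on $\gamma$, on $\e$, or on the torus, provided its injectivity radius is at least $\e$.

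Let $k_0>0$ be the least modulus of an eigenvalue of $k$. An \emph{$a$-weight} is a positive Lipschitz function $w$ on the torus with $|\nabla\ln w|\le a$. We put $\|X\|_w=\sup w|X|$.

\begin{lemma}\label{res}
At unit scale, suppose that $(k^2+M-\gamma^2\Delta)X=H$, where $M(x)$ is Hermitian and nonnegative. Then $\|X\|_p\le C\|H\|_p$ for $1\le p\le\infty$, and $\|X\|_w\le C\|H\|_w$ for every $k_0/2$-weight. If $H=H_1+\gamma H_2$, then $\|X\|_2\le C(\|H_1\|_2+\|H_2\|_1)$.
\end{lemma}

\begin{proof}
This is clear for $\gamma=0$. Otherwise Kato's inequality gives $(k_0^2-\gamma^2\Delta)|X|\le|H|$. Hence $|X|\le\Gamma_\gamma*|H|$, where $\Gamma_\gamma(x)=\gamma^{-2}\Gamma(x/\gamma)$ and $\Gamma$ is the fundamental solution of $k_0^2-\Delta$. For $\gamma\le1$, the function $e^{k_0|x|/2}\Gamma_\gamma$ has norm at most $C$ in $L^1(\mathbb R^2)$ and at most $C/\gamma$ in $L^2(\mathbb R^2)$. The claims follow from Young's inequality.
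\end{proof}

\begin{lemma}\label{bdd}
Every solution of \eqref{main} satisfies $|\phi|+|\sigma|+\e|D\phi|+\e|D\sigma|+\e^2|B|\le C$.
\end{lemma}

\begin{proof}
We work at unit scale. Put $\nu=2\mu(D_1\phi)+2\mu(D_2\phi)$, so that $\Delta\mu(\phi)=\nu-QB$. The Laplacian of the second equation in \eqref{main} is
\begin{equation}\label{lap}
\gamma\Delta B+k\Delta\sigma=QB-\nu .
\end{equation}
With $\mathcal H=k^2+\gamma Q-\gamma^2\Delta$, we obtain from \eqref{main} and \eqref{lap} that
\begin{equation}\label{H}
\mathcal H\sigma=k(\zeta-\mu(\phi)),\qquad\mathcal HB=kQ\sigma+\gamma\nu .
\end{equation}
We have $|\nabla|\phi||^2+U(\phi)\le\en$. By Lemma \ref{vac} and the Sobolev inequality, $\|\phi\|_p\le C_p$ for all $p<\infty$. Lemma \ref{res} gives $\|\sigma\|_p\le C_p$, and then $\|B\|_2\le C$, because $\|\nu\|_1\le C$.

In local gauges with $A$ bounded in $W^{1,2}$, the equation $\bD\phi=0$ bounds $\phi$ in $W^{1,p}$ for all $p<\infty$. By \eqref{H}, $\|\sigma\|_\infty+\|B\|_4\le C$. In gauges with $A$ bounded in $W^{1,4}$ we then bound $\phi$ in $W^{2,4}$. So $D\phi$ is bounded, and by \eqref{H} so are $B$ and $\gamma^2\Delta B$. Finally,
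\begin{equation}\label{Dsigma}
kD\sigma=-D\mu(\phi)-\gamma DB,\qquad
\gamma|DB(x)|\le C\sup_{\DD_\gamma(x)}\big(|B|+\gamma^2|\Delta B|\big),
\end{equation}
by the interior estimate on a disc of radius $\gamma$. This bounds $D\sigma$.
\end{proof}

\section{The asymptotic behavior of solutions}

We first show that a solution chooses one phase.

\begin{lemma}\label{sel}
For each small $\theta>0$ there are $M_\theta,c_\theta>0$ with the following property. If $\e$ is small, every solution lies within $\theta$ of a single phase outside at most $M_\theta$ disjoint closed discs. Each disc has radius at most $M_\theta\e$ and carries energy at least $c_\theta$.
\end{lemma}

\begin{proof}
Suppose that $\dist((\phi,\sigma),\V)\ge\theta$ at $x$. By Lemma \ref{bdd} the distance is at least $\theta/2$ on $\DD_{c\e}(x)$, with $c=c(\theta)$. On that disc $\e^2\en\ge|\sigma\phi|^2+|\mu+k\sigma-\zeta|^2$ is bounded below. So $\DD_\e(x)$ carries energy at least $c_\theta$.

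Take a maximal disjoint family of such discs $\DD_\e(x)$ and double their radii. Whenever two closed discs meet, replace them by one which contains both and has the sum of their radii. The complement of the resulting disjoint discs is connected. If $2\theta$ is less than the distance between any two phases, it is mapped into the $\theta$-neighborhood of one phase.
\end{proof}

We take $\theta$ so small that $|\mu-\zeta|<\eta$ within $\theta$ of $\V_0$, and $|\mu-\zeta|>\eta$ within $\theta$ of the other phases. For small $\e$, a solution is then topological exactly when it selects $\V_0$.

Next we introduce
\[
m=\sigma\phi,\qquad J=L_\phi^*m=P\sigma,\qquad Y=\Delta\sigma-[\sigma,B].
\]
At unit scale we also put $\omega=|D\phi|+|m|+|D\sigma|+|B|$.

\begin{lemma}\label{omega}
At unit scale, $\|\omega\|_w^2\le C\int w^2\en$ for every $k_0/2$-weight $w$.
\end{lemma}

\begin{proof}
Let $h=|D\phi|+|m|$. By Lemma \ref{bdd}, $|Q\sigma|+|\nu|\le Ch$. Lemma \ref{res} and \eqref{H} give $\|B\|_w+\|\gamma^2\Delta B\|_w\le C\|h\|_w$. Then \eqref{Dsigma} gives $\|\omega\|_w\le C\|h\|_w$.

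Let $wh$ attain its maximum at $x$. Then $\omega\le Ch(x)$ on $\DD_1(x)$. We have
\[
\bD(D'\phi)=-2B\phi,\qquad \bD m=(\bD\sigma)\phi,\qquad |D'\phi|^2=2|D\phi|^2 .
\]
So the $C^{1/2}$ norm of $h$ on $\DD_{1/2}(x)$ is at most $Ch(x)$. Hence $h\ge h(x)/2$ on a disc of fixed radius. Since $h^2\le2\en$, the claim follows.
\end{proof}

In what follows $\K\subset V\times\p$ is a closed $G$-invariant set all of whose vacua are regular, and constants may depend on $\K$. For a given solution, $\Omega$ denotes the set of points where $(\phi,\sigma)\notin\K$. The next proposition is the main estimate. It says that $B$, which is a priori linear in $\omega$, is in fact quadratic.

\begin{proposition}\label{key}
There are $a\in(0,k_0/2]$ and $C$ such that, at unit scale and for every $a$-weight $w$,
\[
\|J\|_w+\|DJ\|_w+\|B\|_w+\|Y\|_w\le C\|\omega^2+1_\Omega\|_w .
\]
\end{proposition}

\begin{proof}
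\textit{Step 1. A closed system.} By \eqref{alg} and the second equation of \eqref{main},
\[
(P-\bP)\sigma=-\gamma[\sigma,B],\qquad(P-\bP)B=k[\sigma,B].
\]
We insert the first identity into the Gauss law and the second into \eqref{lap}. From $\Delta\phi=-B\phi$ we also get
\[
\Delta m=Y\phi+2\sum_iD_i\sigma D_i\phi-Bm,\qquad
\Delta J=L_\phi^*\Delta m+2\sum_iL_{D_i\phi}^*D_im-L_{B\phi}^*m .
\]
Since $|Dm|\le C\omega$, we arrive at
\begin{equation}\label{sys}
2J=kB+\gamma Y,\qquad\gamma\Delta B+kY=2\bP B-\nu,\qquad\Delta J=PY+R,
\end{equation}
with $|\nu|+|R|\le C\omega^2$. These equations imply
\begin{align*}
(k^2+2\gamma\bP-\gamma^2\Delta)B&=2kJ+\gamma\nu,\\
(k^2+2\gamma P-\gamma^2\Delta)Y&=2k\bP B-k\nu-2\gamma R .
\end{align*}
By Lemma \ref{res} and the interior estimate for $J$,
\begin{equation}\label{byJ}
\|B\|_w+\|Y\|_w+\|\Delta J\|_w+\|DJ\|_w\le C\big(\|J\|_w+\|\omega^2\|_w\big).
\end{equation}
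It remains to estimate $\|J\|_w$.

\smallskip
\textit{Step 2. Passage to a limit.} Suppose that no $a$ and $C$ work. Then there are solutions and $1/n$-weights $w_n$ with
\[
\|J_n\|_{w_n}>n\|\omega_n^2+1_{\Omega_n}\|_{w_n}.
\]
We may assume that $\gamma_n\to\gamma$, that $w_n|J_n|$ is largest at $0$, and that $w_n(0)=1$. Put $\lambda_n=|J_n(0)|$, so that $0<\lambda_n\le C$. Since $w_n\to1$ locally uniformly on $\mathbb R^2$, we have $\omega_n^2+1_{\Omega_n}=o(\lambda_n)$ on compact sets. In suitable gauges, and along a subsequence, $A_n\to0$ in $W^{1,4}_{\rm loc}$ and $(\phi_n,\sigma_n)$ tends locally uniformly to a constant vacuum $(\phi_*,\sigma_*)\in\K$.

By \eqref{byJ}, $J_n/\lambda_n\to J$ in $C^1_{\rm loc}$, and $(B_n,Y_n)/\lambda_n\to(B,Y)$ weakly$^*$ in $L^\infty_{\rm loc}$. The limits are bounded on $\mathbb R^2$, $B$ takes values in $\p$, and $|J(0)|=1$. In the sense of distributions,
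\begin{equation}\label{lin}
2J=kB+\gamma Y,\qquad\gamma\Delta B+kY=2\bP B,\qquad\Delta J=PY,
\end{equation}
where $P,\bP$ are now the constant operators belonging to $\phi_*$.

There is one more constraint. By \eqref{clean}, at each point there is a vacuum $(\phi_n',\sigma_n')$ within $C\omega_n$ of $(\phi_n,\sigma_n)$. Hence $J_n=L_{\phi_n'}^*m_n+O(\omega_n^2)$. The rank of $L_{\phi_n'}$ equals that of $L_{\phi_*}$, so the images of the adjoints converge. Therefore
\begin{equation}\label{constr}
J\perp\ker P .
\end{equation}

\smallskip
\textit{Step 3. A Liouville theorem.} Eliminate $J$ from \eqref{lin} and replace $\Delta$ by $-q$, with $q>0$. The resulting square system for $(\hat B,\hat Y)\in\g\times\g$ is
\[
(2P+\gamma q)\hat Y=-qk\hat B,\qquad(2\bP+\gamma q)\hat B=k\hat Y .
\]
As $k$ is symmetric, it implies
\[
\langle(2P+\gamma q)\hat Y,\hat Y\rangle+q\langle\hat B,(2\bP+\gamma q)\hat B\rangle=0 .
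\]
Both operators are nonnegative, so $(2P+\gamma q)\hat Y=0$ and $(2\bP+\gamma q)\hat B=0$. Since $k$ is invertible, $\hat B=\hat Y=0$. Thus the symbol is invertible at every nonzero frequency, and the Fourier transforms of $B$ and $Y$ are supported at the origin. Being bounded, $B$, $Y$ and $J$ are constant.

Now $PY=0$ and $kY=2\bP B$. By \eqref{constr},
\[
0=\langle2J,Y\rangle=2\langle B,\bP B\rangle+\gamma|Y|^2 .
\]
So $\bP B=0$, and hence $Y=0$. Since $B=B^*$, we get $B\in\s_{\phi_*}$. By \eqref{constr} again, $kB=2J\perp\s_{\phi_*}$. Then (H2) gives $B=0$ and $J=0$. This contradicts $|J(0)|=1$.
\end{proof}

We apply Proposition \ref{key} with $w=e^{-a\dist(x,\cdot)}$ and Lemma \ref{omega} with $w^{1/2}$, and return to the original scale. With
\[
\Theta(x)=\e^{-2}\int_\T e^{-a\dist(x,y)/\e}\,\en(y)\,dy,
\]
we obtain at every point
\begin{gather}
\en+|D\sigma|^2\le C\Theta,\label{pt1}\\
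|B|+|\Delta\sigma|+\e^{-2}|J|+\e^{-1}|DJ|\le C\Theta+C\e^{-2}e^{-a\dist(\cdot,\Omega)/\e}.\label{pt2}
\end{gather}

\begin{lemma}\label{loc}
Suppose that $\en\le4$ and $(\phi,\sigma)\in\K$ on an embedded disc $\DD_1$, and put $\psi=m/\e$. If $\e$ is small, then on $\DD_{1/2}$
\[
|B|+|D\sigma|+|\Delta\sigma|+|\psi|+|\bD\psi|\le C,\qquad
|L_\phi^*\psi|+\dist((\phi,\sigma),\V)\le C\e .
\]
In particular, $\en-\gamma\e^2|B|^2$ is bounded in $C^{1/2}(\DD_{1/4})$.
\end{lemma}

\begin{proof}
The right sides of \eqref{pt1} and \eqref{pt2} are bounded on $\DD_{1/2}$. For small $\e$ the fields there are close to the compact set $\K\cap\V$, so \eqref{clean} applies. This gives every bound except the one for $\bD\psi$.

We have $L_\phi^*D_im=D_iJ-L^*_{D_i\phi}m=O(\e)$ and $\bD m=L_\phi\bD\sigma$. Let $(\phi',\sigma')$ be the nearest vacuum, and put $v=L_{\phi'}\bD\sigma$. Then $v=\bD m+O(\e)$ and $L_{\phi'}^*v=O(\e)$. The nonzero singular values of $L_{\phi'}$ are bounded below, since its rank is locally constant. As $v$ lies in the image of $L_{\phi'}$, we get $v=O(\e)$. So $\bD\psi$ is bounded. The last claim follows from the interior estimates for $\phi$, $\sigma$ and $\psi$.
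\end{proof}

\begin{proposition}\label{local}
Consider a sequence as in Theorem \ref{A} whose energy densities converge to a measure $\mathsf m$. Let $O\subset\T$ be open, and suppose that $(\phi_n,\sigma_n)\in\K$ on each compact subset of $O$ for large $n$. There is $\hbar>0$, depending only on the model, $\K$ and the energy bound, such that $\en_n$ is locally uniformly bounded on
\[
O'=\{x\in O:\mathsf m(\{x\})<\hbar\}.
\]
On $O'$ the fields $B_n$ are locally uniformly bounded. In any gauges in which $A_n$ converges weakly in $W^{1,4}_{\rm loc}(O')$, a subsequence satisfies \eqref{conv} and \eqref{limit}, with $\K\cap\V$ in place of $\V_l$.
\end{proposition}

\begin{proof}
\textit{Step 1. Minimal mass.} By Lemma \ref{loc} there are $\e_*,\hbar_1>0$ such that a solution as in that lemma, with $\e\le\e_*$ and $\en(0)=1$, has energy at least $\hbar_1$ in $\DD_1$.

Suppose that $y_n\to y\in O$ and $\en_n(y_n)\to\infty$ along a subsequence. Put $\rho_n=2\en_n(y_n)^{-1/2}$. Let $x_n$ maximize $(\rho_n-|x-y_n|)^2\en_n(x)$ on $\DD_{\rho_n}(y_n)$, and put $r_n=\en_n(x_n)^{-1/2}$. Then $x_n\to y$, $r_n\to0$, and $\en_n\le4r_n^{-2}$ on $\DD_{r_n}(x_n)$.

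If $\e_n\le\e_*r_n$ infinitely often, we dilate this disc to $\DD_1$ and find $\mathsf m(\{y\})\ge\hbar_1$. Otherwise $\e_n^2\en_n(x_n)\ge\e_*^2$ for large $n$, and \eqref{pt1} gives $\mathsf m(\{y\})\ge\e_*^2/C$. This proves the first claim.

\smallskip
\textit{Step 2. Convergence.} After a fixed dilation, Lemma \ref{loc} applies near each point of $O'$. So $B_n$ is locally bounded, $\phi_n$ and $\sigma_n$ are bounded in $W^{2,4}_{\rm loc}$, and $\psi_n$ is bounded in $W^{1,4}_{\rm loc}$. We pass to weak limits $\phi,\sigma,\psi$. Then $(\phi,\sigma)\in\K\cap\V$, $\bD\phi=0$ and $\psi\perp\g\phi$.

Let $(\phi_n',\sigma_n')$ be the nearest vacuum. We may assume that
\[
\e_n^{-1}(\phi_n-\phi_n',\ \sigma_n-\sigma_n')\to(\phi_1,\sigma_1)\quad\text{weakly}^*\text{ in }L^\infty_{\rm loc}.
\]
Then $\psi=\sigma\phi_1+\sigma_1\phi$. Let $\chi$ be the component of $\phi_1$ orthogonal to $T$. Since $\sigma\xi\phi=[\sigma,\xi]\phi$, the Hermitian operator $\sigma$ maps $T$ into $\g\phi$ and preserves $T^\perp$. So $\psi-\sigma\chi$ both belongs to $\g\phi$ and is orthogonal to it. Hence $\psi=\sigma\chi$, which proves \eqref{conv}. The spectrum of $\sigma$ is locally constant, so $\chi\in W^{1,4}_{\rm loc}$.

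\smallskip
\textit{Step 3. The limit equations.} By regularity, the orthogonal projections onto $\g\phi_n'$ and $\ker L_{\phi_n'}$ converge locally uniformly to those onto $\g\phi$ and $\ker L_\phi$. We have
\[
\bD\psi_n-\e_n^{-1}(\bD\sigma_n)(\phi_n-\phi_n')=\e_n^{-1}(\bD\sigma_n)\phi_n'\in\g\phi_n' .
\]
Therefore $\bD(\sigma\chi)-(\bD\sigma)\phi_1\in\g\phi$. Since $(\bD\sigma)\phi=\bD(\sigma\phi)=0$, Lemma \ref{reg} gives $(\bD\sigma)(\phi_1-\chi)\in\g\phi$. So $\sigma\bD\chi\in\g\phi$, which means $\bD\chi\in T$.

Let $\xi$ be a continuous section of $\ker L_\phi$, and let $\xi_n$ be its projection to $\ker L_{\phi_n'}$. In the original scale, the first equation of \eqref{sys} gives
\[
\langle kB_n+\gamma_nY_n,\xi_n\rangle=2\e_n^{-2}\langle m_n,\xi_n\phi_n\rangle
=2\big\langle\psi_n,\ \e_n^{-1}\xi_n(\phi_n-\phi_n')\big\rangle .
\]
The right side converges weakly to $2\langle\psi,\xi\phi_1\rangle$. This equals $2\langle\sigma\chi,\xi\chi\rangle$, by Lemma \ref{reg} and $\psi\perp\g\phi$. We have obtained \eqref{limit}.
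\end{proof}

\noindent\textbf{Proof of Theorem \ref{A}.}
Part (i) follows from Lemmas \ref{bdd} and \ref{sel}. We fix $\theta$, and pass to a subsequence along which $\en_n\rightharpoonup\mathsf m$ and the discs of Lemma \ref{sel} converge to a finite set $S$. Each point of $S$ has mass at least $c_\theta$.

(ii) Let $\K$ be the closed $\theta$-neighborhood of $\V_l$. Then $\Omega_n$ lies in at most $M_\theta$ discs of radius $M_\theta\e_n$. Integrating \eqref{pt2} gives $\|B_n\|_{L^1}\le C$. Apply Proposition \ref{local} with $O=\T\setminus S$, where we may take $\hbar\le c_\theta$. The set $\mathfrak B$ of points of mass at least $\hbar$ is finite, and $O'=\T\setminus\mathfrak B$. Uhlenbeck's theorem provides the gauges, so \eqref{conv} and \eqref{limit} hold. The formula for $\mathsf m$ follows from \eqref{conv} and the local bound for $B_n$.

(iii) Let $O\Subset\T\setminus Z$. Outside the discs of Lemma \ref{sel} we have $|\mu(\phi_n)-\zeta|<\eta$. By Lemma \ref{stab}, $s_n$ is uniformly bounded at such points in a neighborhood of $\overline O$. Inside a disc, \eqref{sub} and Lemma \ref{bdd} give $\Delta f_n\ge-C\e_n^{-2}$. The radius is $O(\e_n)$, so the maximum principle bounds $s_n$ there too.

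Thus on $O$ the fields $\phi_n$ stay in a compact invariant set $\K'$ of stable vectors. Since $\mu(\phi_n)\to\zeta$ in measure, $s_n\to s_\infty$ boundedly and in measure on $O$. By \eqref{energy} and \eqref{sub},
\[
\mathsf m=\langle B_0,\zeta\rangle+\Delta\big(\tfrac12|e^{s_\infty}\phi_0|^2-\langle s_\infty,\zeta\rangle\big)\quad\text{in }O .
\]
This is a smooth function, so $\mathsf m$ has no atoms in $O$. Proposition \ref{local} applies with $\K=\K'\times\p$, and $O'=O$. Exhausting $\T\setminus Z$, we obtain \eqref{conv}. In particular $\mu(\phi_n)\to\zeta$ locally uniformly, and so $s_n\to s_\infty$ locally uniformly. \hfill$\qed$

\medskip
\noindent\textbf{Proof of Corollary \ref{B}.}
If $l=0$, Theorem \ref{A}(iii) gives (g1). Otherwise Theorem \ref{A}(ii) applies by Lemma \ref{gud}, and $\phi$ has constant rank $r<N$. If $r>0$ we have (g3), because $\bD\phi=0$. If $r=0$, then $\sigma=t\,\mathrm{Id}$ with $t\ne0$, and $T=0$. So $\phi_n/\e_n\to\chi$, and \eqref{limit} is the system in (g2). \hfill$\qed$

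\section{The existence and uniqueness of topological solutions}

We deform the levels to zero. The next lemma keeps the topological solutions apart from all others during this deformation.

\begin{lemma}\label{gap}
There is $c_0>0$, depending only on the model and $\T$, with the following property. Suppose that $\e(1+|\E|)\le c_0$, and that $(A,\phi,\sigma)$ solves \eqref{main} with $k$ replaced by $tk$, where $t\in[0,1]$. Put $h=|\mu(\phi)-\zeta|$. Then one of the sets $\{h\ge\eta\}$ and $\{h\le\eta\}$ has measure at most $|\T|/4$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\E$. Identity \eqref{energy} holds for all levels. The choice $\tau=t\sigma$ in Lemma \ref{vac} shows that $U(\phi)\le\e^2\en$. On the set $\{\eta/2\le h\le2\eta\}$ we have $|\phi|\le C$ by (H1), and $U(\phi)\ge c>0$ by the choice of $\eta$. So this set has measure at most $C\e^2\E$.

Let $\tilde h$ be $h$ truncated at the values $\eta/2$ and $2\eta$. The Cauchy--Schwarz inequality gives $\int|\nabla\tilde h|\le C\e\E$. By the Sobolev--Poincar\'e inequality, $\tilde h$ is within $C\e\E$ of its mean in $L^2$. If the mean is at most $\eta$, then $\{h\ge2\eta\}$ has measure at most $C\e^2\E^2$. Otherwise the same is true of $\{h\le\eta/2\}$. The lemma follows.
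\end{proof}

\noindent\textbf{Proof of Theorem \ref{C}(i).}
The converse statement follows from Lemma \ref{stab}. For existence, fix the stable pair and assume first that $\gamma>0$. Constants may now depend on the pair, $\gamma$ and $\e$.

By \eqref{Bs}, the second order part of $B_s$ is $-\frac{\sinh\ad s}{\ad s}\Delta_0s$. The Laplacian of $A_s$ contains second derivatives of $s$ only through $\Delta_0s$. So \eqref{main}, and each deformation below, can be written as
\[
\Delta_0X=\mathcal F(x,X,D_0X),\qquad X=(s,\sigma),
\]
with smooth $\mathcal F$. The solutions are the fixed points of the compact map $X\mapsto(1-\Delta_0)^{-1}(X-\mathcal F)$ on $C^1$, and they are smooth.

We use the following observation twice. If $\Delta f_n\ge-H_n$ with $H_n\ge0$ bounded in $L^2(\T)$, Green's formula bounds $\sup f_n-f_n$ in $L^1$. Hence
\begin{equation}\label{obs}
\sup f_n\to\infty\ \Longrightarrow\ f_n\to\infty\ \text{a.e. along a subsequence.}
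\end{equation}

\textit{Step 1. The degree at $t=0$.} Let $\e_1\le\e$ be small, and put $\kappa=\gamma\e_1^2$. We may assume $\kappa\sup|B_0|\le\eta_0/2$. For $\lambda\in[0,1]$ consider
\[
\kappa(B_0-B_s)=(1-\lambda)\big(\kappa B_0+\mu(e^s\phi_0)-\zeta\big)+\lambda s,\qquad
\kappa\Delta_{A_s}\sigma=Q_{e^s\phi_0}\sigma .
\]
For $\lambda=0$ this is \eqref{main} with level zero and parameter $\e_1$. Testing the second equation with $\sigma$ shows that $\sigma$ is parallel and annihilates $e^s\phi_0$. By stability, $\sigma=0$. By \eqref{sub},
\begin{equation}\label{hom}
\kappa\Delta f\ge\frac{1-\lambda}f\big\langle\kappa B_0+\mu(e^s\phi_0)-\zeta,s\big\rangle+\frac{\lambda|s|^2}f .
\end{equation}
The right side is bounded below, because $\langle\mu(e^s\phi_0),s\rangle\ge\langle\mu(\phi_0),s\rangle$.

Suppose that $\sup|s_n|\to\infty$ for some solutions. By \eqref{obs} and Lemma \ref{stab}, the right side of \eqref{hom} has lower limit at least $\eta_0/2$ almost everywhere. Its integral is nonpositive, which contradicts Fatou's lemma. So $s$ is bounded. Then $B_s$ is bounded, and Lemma \ref{cx} bounds $s$ in $C^1$.

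For $\lambda=1$, \eqref{hom} shows that $X=0$ is the only solution. The linearization there is $(1-\kappa\Delta_0,\ Q_{\phi_0}-\kappa\Delta_0)$ up to signs, and it is invertible. Hence the Leray--Schauder degree on large balls is $\pm1$ for $\lambda=0$. All solutions with $\lambda=0$ are topological if $\e_1$ is small, since $\int|\mu-\zeta|^2\le\e_1^2\E$ by \eqref{energy}.

\smallskip
\textit{Step 2. Turning on the levels.} Move the two parameters along the segment from $(0,\e_1)$ to $(1,\e)$, where the first parameter $t$ gives the level $tk$. Let $\mathcal U\subset C^1$ be the open set of $X$ for which $|\mu(e^s\phi_0)-\zeta|<\eta$ on more than half of $\T$. On its closure we have $|\mu-\zeta|\le\eta$ on at least half of $\T$. By Lemma \ref{gap} there is no solution on $\partial\mathcal U$.

The solutions in $\mathcal U$ are bounded. Indeed, \eqref{energy} bounds $B_s$ in $L^2$. If $\sup|s_n|\to\infty$, then \eqref{sub}, \eqref{obs} and Lemma \ref{stab} give $\liminf|\mu(\phi_n)-\zeta|\ge\eta_0$ almost everywhere. This is impossible in $\mathcal U$. So $s$ is bounded, and $|\sigma\phi|\ge c|\sigma|$ on a fixed disc away from $Z$. By \eqref{energy} and the Poincar\'e inequality, $|\sigma|$ is bounded in $W^{1,2}$, hence in $L^4$. The second equation bounds $B_s$ in $L^4$. Lemma \ref{cx} and the Gauss law then bound $s$ and $\sigma$ in $W^{2,4}$.

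By excision and homotopy invariance, the degree in the intersection of $\mathcal U$ with a large ball is $\pm1$ at $(1,\e)$. This proves existence for $\gamma>0$.

\smallskip
\textit{Step 3. The case $\gamma=0$.} Let $\gamma\to0$ with $\e$ fixed. Lemma \ref{bdd} bounds $B$, $\sigma$ and $D\sigma$ uniformly. As in Step 2, $s$ is bounded in $L^\infty$, and then in $W^{2,4}$. A subsequence converges to a solution with $\gamma=0$, which is smooth by elliptic regularity. It satisfies $|\mu-\zeta|\le\eta$ on at least half of $\T$, so it is topological by Lemma \ref{gap}. \hfill$\qed$

\medskip
\noindent\textbf{Proof of Theorem \ref{C}(ii).}
Suppose that for $\e_n\to0$ and $\gamma_n\to\gamma$ there are two inequivalent topological solutions. We work at unit scale and omit the index $n$. By Theorem \ref{A}(iii) and Proposition \ref{local}, $\sigma$ and $\omega$ tend to zero uniformly for both solutions, and both converge to the same $s_\infty$.

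Use the first solution $(A,\phi,\sigma)$ as the reference. After a gauge transformation the second is $(A_s,e^s\phi,\sigma+\tau)$, with $\|s\|_\infty\to0$. Let $\|s\|_{2,4}$ be the uniformly local $W^{2,4}$ norm. It is bounded by Lemma \ref{cx}, so $s\to0$ in $C^1$. Denote by $\mathcal R$ any term with $\|\mathcal R\|_4=o(1)\|s\|_{2,4}$.

Put $b=B_s-B$ and $d=\mu(e^s\phi)-\mu(\phi)$. By \eqref{Bs} and the chain rule,
\[
b=-\Delta s+\mathcal R,\qquad d=Qs+\mathcal R,\qquad\Delta d=Q\Delta s+\mathcal R .
\]
Subtracting the equations of the two solutions gives
\[
\gamma b=-d-k\tau,\qquad\gamma\Delta\tau=Q\tau-kb+\mathcal R .
\]
The last error is $(Q_{e^s\phi}-Q+\gamma\Delta-\gamma\Delta_{A_s})(\sigma+\tau)$. It is of type $\mathcal R$ because $\sigma+\tau$ and its covariant derivative tend to zero. As in \eqref{H}, it follows that
\[
\mathcal H\tau=-kQs+\mathcal R,\qquad\mathcal Hb=kQ\tau+\mathcal R .
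\]
Lemma \ref{res} and the interior estimate for $s$ give $\|\tau\|_4+\|s\|_{2,4}\le C\|s\|_\infty$. In particular $s\not\equiv0$.

Divide by $\|s\|_\infty$, center at a maximum point of $|s|$, and pass to the limit as in Proposition \ref{key}. We obtain tempered distributions $s,\tau$ on $\mathbb R^2$, with $s$ continuous and $|s(0)|=1$, such that
\[
(Q-\gamma\Delta)s=-k\tau,\qquad(Q-\gamma\Delta)\tau=-k\Delta s .
\]
Here $Q$ is constant, and it is positive definite because $Z=\emptyset$. Replacing $\Delta$ by $-q$ with $q\ge0$, we find that a null vector of the symbol satisfies
\[
\langle(Q+\gamma q)\hat\tau,\hat\tau\rangle+q\langle\hat s,(Q+\gamma q)\hat s\rangle=0 .
\]
So $\hat\tau=0$, and then $\hat s=0$. The symbol is invertible at every frequency, and therefore $s=0$. This is a contradiction. \hfill$\qed$

\medskip
\noindent\textbf{Proof of Theorem \ref{D}.}
After a dilation, we look for a solution with parameter $1$. Decompose $V=\bigoplus_{w\ge1}V_w$ under the circle in (H1), and write $\phi_0=\sum_w\sum_{j\le d}z^jv_{w,j}$ with $v_{w,j}\in V_w$.

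Take a Hermitian holomorphic line bundle $\mathcal L$ of degree $d+2$ on $\T$ which has a holomorphic unit frame near $0$. By the Riemann--Roch theorem, $\mathcal L^w$ has holomorphic sections $\vartheta_{w,j}=z^j+O(z^{d+1})$ for $0\le j\le d$. On the $G$-bundle induced by $\mathcal L$, the holomorphic sections
\[
\phi_0^\e=\sum_{w,j}\e^{-j}\vartheta_{w,j}v_{w,j}
\]
satisfy $\phi_0^\e(\e z)\to\phi_0(z)$ locally uniformly. For small $\e$ they define stable pairs of one fixed energy. Let $(s_\e,\sigma_\e)$ be topological solutions given by Theorem \ref{C}, viewed at unit scale.

By Lemma \ref{sel}, $|\mu-\zeta|<\eta$ outside a bounded number of discs of bounded radius. Let $R$ be so large that $\phi_0$ is stable on $\{|z|\ge R\}$. Some circle centered at $0$, with radius in $[R,R+C]$, avoids all these discs. On that circle Lemma \ref{stab} bounds $s_\e$ independently of $\e$. By \eqref{sub} and Lemma \ref{bdd} we have $\Delta f_\e\ge-C$, so $s_\e$ is bounded on $\DD_R$.

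By Lemmas \ref{cx} and \ref{bdd}, a subsequence converges locally to a solution on $\mathbb R^2$ in the class of $(A_0,\phi_0)$. It is smooth and has finite energy. Its fields and their covariant gradients are bounded, so it approaches $\V$ at infinity. Outside finitely many discs it satisfies $|\mu(\phi)-\zeta|\le\eta$. By the choice of $\eta$, it approaches $\V_0$. \hfill$\qed$

\end{document}
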